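# How Much Forgetting Does Fast Last-Iterate Convergence Require?

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai et al. (2024) showed that optimistic follow-the-regularized-leader (OFTRL), with a standard regularizer and a constant step size, can converge arbitrarily slowly in the last iterate of a zero-sum game. They attributed this to a lack of forgetfulness, asked for a general condition that makes the explanation precise, and conjectured that dynamic step sizes do not help.

We give such a condition and prove a lower bound for every algorithm that satisfies it. An algorithm has *memory* $\alpha$ if an advantage that one action has held since the first round survives a contrary streak, no stronger than the advantage, that is $\alpha$ times as long. Suppose one player has memory $\alpha$ and the other satisfies a mild regularity condition. Then a last-iterate rate of $\mathrm{poly}(d)/T^{c}$ in games with $d$ actions forces $\alpha c^2=O(d^{-1/3}\log d)$. In particular, no symmetric strongly convex regularizer and no polynomially bounded step-size rule, however adaptive, gives OFTRL such a rate with constant $c$.

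The polynomial dependence on $d$ is the right one: an algorithm with memory $\Omega(d^{-1/2})$ attains $c=1/2$. Moreover, OFTRL with the log barrier and decreasing step sizes attains $c=\Omega(d^{-1/2})$ without discounting the past at all. The conjecture is therefore true for polynomial rates and false for the existence of a game-independent rate.

## 1 Introduction

Running two online learning algorithms against each other is a standard way to solve a zero-sum game. With optimistic algorithms, the average strategies approach equilibrium at rate $O(1/T)$ (Rakhlin and Sridharan, 2013; Syrgkanis et al., 2015). The strategies actually played behave less predictably. For optimistic gradient descent-ascent (OGDA), their duality gap is $\mathrm{poly}(d)/\sqrt T$ in every game with $d$ actions (Cai et al., 2022; Gorbunov et al., 2022). For optimistic multiplicative weights update (OMWU) and other standard instances of OFTRL with a constant step size, Cai et al. (2024) proved that no game-independent rate exists.

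Their explanation is that OFTRL never lets go of old losses. Their proof, however, follows one update rule through one family of $2\times2$ games. It needs a fixed step size and a technical assumption that is checked separately for each regularizer. They left open both the case of dynamic step sizes and the formulation of a general principle. This paper addresses the following question:

$$\textit{Must every algorithm forget in order to converge quickly, and if so, by how much?}\tag{$*$}$$

**Main Results.** We measure memory by a number $\alpha\in(0,1]$ that refers only to how an algorithm ranks its actions (Definition 1). We call an algorithm *non-forgetful* if $\alpha$ is a constant. We call it *regular* if it cannot favor one action much over another when the first has never done noticeably better (Definition 2).

**Theorem (Informal).** *Consider zero-sum games with entries in $[0,1]$ and at most $d$ actions per player.*

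1. *If one player has memory $\alpha$, the other is regular, and $\mathrm{Gap}(x^T,y^T)\le \mathrm{poly}(d)/T^c$ for all games and all $T$, then $\alpha c^2=O(d^{-1/3}\log d)$.*
2. *There are regular algorithms with such a guarantee for $\alpha=1$, $c=\Omega(d^{-1/2})$, and for $\alpha=\Omega(d^{-1/2})$, $c=1/2$.*

So the longest memory compatible with a polynomial rate is $d^{-\Theta(1)}$. The best exponent available to a non-forgetful algorithm is also $d^{-\Theta(1)}$. In more detail:

- **A lower bound for all non-forgetful algorithms** (Theorem 1 and Corollary 1). It covers OFTRL with data-dependent step sizes and regularizers, and with polynomially increasing weights on recent losses. It holds when only one player is non-forgetful, and even when both players know the game.
- **A nearly constant gap at late times** (Corollary 2). Suppose the players also have regret $\mathrm{poly}(d)\,T^{1-c}$. Then some game with $O(\log^3T)$ actions has duality gap $\Omega(1/\log^2T)$ at a round between $T^{\Omega(1)}$ and $T$.
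- **Game-independent rates without forgetting** (Theorems 2 and 3). With decreasing step sizes, log-barrier OFTRL has rate $O(d\,T^{-\Omega(1/\sqrt d)})$, and OMWU has rate $O(\sqrt{\log d/\log T})$. The impossibility theorem of Cai et al. (2024) therefore does not extend to dynamic step sizes. Any lower bound as general as ours has to let the dimension grow.

**Main Ideas.** We know almost nothing about the trajectory of a general algorithm, so our hard game works through comparisons between actions. It has $k+1$ columns, and the column player gains a tiny amount $\delta$ by avoiding the first. There are $k$ *wall* rows. Wall $j$ punishes the column player if her probability rises by more than $h$ from column $j-1$ to column $j$. Her equilibrium strategy is a ramp with $k$ steps of height $h$. Finally, many identical *decoy* rows push her away from the ramp.

A regular column player can build step $j$ only after the row player has ranked a neighboring wall above some decoy. Each wall looks worse than the decoys until its own step is built. After that, a row player with memory can promote the wall in only two ways. He can wait until the elapsed time has grown by a factor $1+\alpha$. Or he can see the wall beat the decoys by a large margin, which means that the duality gap is large. So if the gap stays small, the steps are built one at a time, and the ramp takes time exponential in $\alpha k$. Yet the game has only $O(k^3)$ actions.

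For the upper bound, we show that log-barrier OFTRL with decreasing step sizes stays close to the central path of the game. It can lower the barrier parameter by a factor $1-\Omega(1/\sqrt d)$ each time the total weight of its history doubles.

### 1.1 Related Work

*Slow convergence of OFTRL.* Cai et al. (2025a) separate the last, random and best iterates of OFTRL. Lazarsfeld et al. (2026) give sharp game-dependent rates for OMWU. Both papers use constant step sizes. Fasoulakis et al. (2026) discuss forgetfulness and note that Cai et al. (2024) leave it undefined. We know of no earlier last-iterate lower bound that covers arbitrary adaptive step sizes.

*Fast last iterates.* Cai et al. (2025b) obtain an $O(\log d/T)$ rate by playing the running average of a simulated algorithm. Closest to our Theorem 2 is the work of Fiegel et al. (2026) on regularized log-barrier mirror descent with bandit feedback. We use their potential, the local norm of the regularized gradient, and their way of converting it into a gap bound. Their parameter regime amounts to discounting the past heavily. We add the dependence of the rate on the amount of discounting, down to none. The potential in Theorem 3 is the classical one for smooth fictitious play (Hofbauer and Sandholm, 2002).

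*Exploiting long memory.* Our definition is related to the mean-based algorithms of Braverman et al. (2018). That notion allows a trailing action any sufficiently small probability. It is too weak here, because tiny probabilities on the walls already move the column player. Panageas et al. (2023) and Anagnostides et al. (2026) chain accumulated deficits to get exponential lower bounds for fictitious play and FTRL in potential games. Our chain must work in zero-sum games, where no-regret averages always converge quickly. The decoys borrow an idea from interior-point lower bounds, in which repeated redundant constraints bend the central path (Deza et al., 2006).

## 2 Preliminaries and Problem Setup

A game is a matrix $A\in[0,1]^{d_1\times d_2}$, and $d=\max\{d_1,d_2\}\ge2$. In round $t$, the row player picks $x^t\in\Delta^{d_1}$ and the column player picks $y^t\in\Delta^{d_2}$. Their loss vectors are $Ay^t$ and $-A^\top x^t$. The duality gap is
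$$\mathrm{Gap}(x,y)=\max_{y'}x^\top Ay'-\min_{x'}x'^\top Ay.$$

The next two definitions concern one player, with strategies $x^t$ and losses $\ell^t$. They must hold on every run. Otherwise the algorithm is unrestricted: it may use randomness, the horizon, or the matrix itself.

**Definition 1 (Memory).** An algorithm has *memory* $\alpha\in(0,1]$ if the following holds for all $\sigma>0$, all integers $\tau,t\ge1$ with $t\le(1+\alpha)\tau$, and all actions $i,j$. If for every $s<t$
$$\ell^s[i]-\ell^s[j]\ \ge\ \begin{cases}\sigma,& s\le\tau,\\ -\sigma,& s>\tau,\end{cases}$$
then $x^t[i]\le x^t[j]$.

**Definition 2 (Regularity).** For $K,p\ge1$, an algorithm is *$(K,p)$-regular* if for all $t,i,j$,
$$x^t[i]-x^t[j]\ \le\ Kt^p\max\Big(\{0\}\cup\{\ell^s[j]-\ell^s[i]:s<t\}\Big).$$

Either definition forces a uniform first strategy. Regularity plays the role of the unbiasedness and Lipschitz assumptions of Cai et al. (2024).

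**Weighted OFTRL.** With the convention $\ell^0=0$, let
$$x^t=\operatorname*{argmin}_{x}\Big\{\langle x,S^t\rangle+\frac{R_t(x)}{\eta_t}\Big\},\qquad S^t=\sum_{s<t}w_s\ell^s+w_t\ell^{t-1}.\tag{1}$$
Here $R_t$ is lower semicontinuous, invariant under permutations of the coordinates, and $1$-strongly convex in $\ell_2$. The regularizer $R_t$, the weight $w_t>0$ and the step size $\eta_t>0$ may depend arbitrarily on the history.

OFTRL is the case $w_t\equiv1$. The family includes the entropy (OMWU), log-barrier, Euclidean and rescaled Tsallis regularizers. It also includes optimistic mirror descent with the entropy, log-barrier or Tsallis regularizer, whose step sizes act as the weights $w_t$.

**Proposition 1.** *The update (1), with or without the prediction term $w_t\ell^{t-1}$, has the following properties.*

1. *It is $(K,p)$-regular if $\eta_t\sum_{s\le t}w_s\le Kt^p$ for all $t$.*
2. *It has memory $1$ if the weights are non-increasing.*
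3. *It has memory $\frac1{8(m+1)}$ if $m\ge0$ and $w_{t+1}\le(1+m/t)w_t$ for all $t$.*

*In addition, OGDA with step size $\eta\le1$ and a uniform start is $(1,1)$-regular.*

The proof is in Appendix A. In particular, OFTRL with any bounded step-size rule is regular and has memory $1$. This covers the AdaGrad-type rule tested by Cai et al. (2024).

## 3 Slow Convergence of Non-Forgetful Algorithms: A Hard Game Instance

Fix an integer $k\ge2$ and set
$$h=\frac1{k(k+1)},\qquad N=\frac{8k}{h},\qquad 0<\delta\le\frac h8.$$
The columns are $0,1,\dots,k$. For a mixed strategy $y$, define
$$\varphi_j(y)=h+y[j-1]-y[j]\quad(1\le j\le k),\qquad \psi(y)=\frac h4\sum_{i=0}^k\Big(1-\frac ik\Big)y[i]\in\Big[0,\frac h4\Big].$$
We specify a matrix $B$ by the entries of $By$ for $y$ in the simplex.

| Row | Entry of $By$ |
|---|---|
| one base row | $-\delta y[0]$ |
| wall $j$, for $1\le j\le k$ | $-\delta y[0]+\varphi_j(y)$ |
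| $N$ identical decoys | $-\delta y[0]+\psi(y)$ |

The hard game is $A_{k,\delta}=\frac12+\frac14B$, with the constant added to every entry. Its entries lie in $[0,1]$. It has $k+1$ columns and $1+k+N\le9(k+1)^3$ rows.

### 3.1 Basic Properties

For a row strategy $x$, let $\omega_j$ be the probability of wall $j$, with $\omega_0=\omega_{k+1}=0$. Let $M$ be the total probability of the decoys. Proofs for this section are in Appendix B.

**Proposition 2.** *The game $B$ has the following properties.*

1. *Its value is $v=-\frac{\delta}{2(k+1)}$, and $y^*[j]=\frac1{2(k+1)}+jh$ is an optimal column strategy.*
2. *Let $x^*$ put probability $\delta\frac{k+1-j}{k+1}$ on wall $j$ and the rest on the base row. Then every entry of $B^\top x^*$ equals $v$.*
3. *For every $x$ and $1\le j\le k$,*
$$(B^\top x)[j]-(B^\top x)[j-1]=\delta\,\mathbf 1\{j=1\}+\omega_{j-1}-2\omega_j+\omega_{j+1}-\frac{hM}{4k}.\tag{2}$$

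A small gap keeps $y$ from overshooting any wall by much. A very small gap requires the last step of the ramp to be in place.

**Lemma 1.** *For all strategies $x,y$ in the game $A_{k,\delta}$:*

1. *$\varphi_j(y)\ge-4\,\mathrm{Gap}(x,y)-\delta$ for every $j$.*
2. *If $y[k]\le y[k-1]$, then $\mathrm{Gap}(x,y)\ge\frac{\delta h}{4(k+1)}$.*

### 3.2 Slow Last-Iterate Convergence

**Theorem 1.** *Let $\alpha\in(0,1]$ and $K,p\ge1$. Let $k\ge2$, $\tau\ge2/\alpha$ and $1\le T\le\tau e^{\alpha(k-1)/3}$ be integers, and set $\delta=h/(8K\tau^p)$. Suppose that on $A_{k,\delta}$ the row player has memory $\alpha$ and the column player is $(K,p)$-regular. Then at least one of the following holds.*

*(a) Some round $t$ with $\tau<t\le T$ has $\mathrm{Gap}(x^t,y^t)>\dfrac{1}{32k(k+1)}$.*

*(b) Every convex combination of the first $T$ iterates has gap at least $\dfrac1{32K\tau^p(k+1)^5}$.*

**Proof Sketch.** Assume that (a) fails. Let $\tau_1=\tau$ and $\tau_{j+1}=\lfloor(1+\alpha)\tau_j\rfloor$.

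- **Initial stage.** Column $1$ beats column $0$ by at most $\delta$ per round. By regularity, step $1$ stays almost flat until round $\tau_1$.
- **From step $j$ to wall $j$.** Until round $\tau_j$, wall $j$ is worse than the decoys by a margin. Later it is better by at most the same margin, because the gap is small. By memory, it stays below every decoy until round $\tau_{j+1}$.
- **From wall $j$ to step $j+1$.** While the neighboring walls stay below the decoys, the last term in (2) dominates. By regularity, $y^t[j+1]\le y^t[j]$ until round $\tau_{j+1}$.
- **Conclusion.** The last step is still missing at round $T\le\tau_k$, and Lemma 1 gives (b).

The bound in (b) is polynomial in $k$ and $\tau$, while $T$ can be exponential in $\alpha k$. This gives our answer to $(*)$.

**Corollary 1.** *For all $C,p\ge1$ there is a constant $C'$ with the following property. Let $d\ge2$ and $\alpha,c\in(0,1]$. Suppose that in every game with at most $d$ actions per player:*

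- *the row player has memory $\alpha$;*
- *the column player is $(d^C,p)$-regular;*
- *$\mathrm{Gap}(x^T,y^T)\le d^CT^{-c}$ for all $T\ge1$.*

*Then*
$$\alpha c^2\le C'\,\frac{\log d}{d^{1/3}}.$$

If the averages converge at a polynomial rate, then (b) is impossible and we obtain a large gap directly.

**Corollary 2.** *Fix $\alpha,c\in(0,1]$ and $C,p\ge1$. Suppose that in every game the row player has memory $\alpha$ and the column player is $(d^C,p)$-regular. Suppose also that the average of the first $T$ iterates always has gap at most $d^CT^{-c}$. Then for every large $T$ there are a game with $O(\log^3T)$ rows and $O(\log T)$ columns, and a round $t\in[T^{c/(2p)},T]$, such that*
$$\mathrm{Gap}(x^t,y^t)=\Omega(1/\log^2T).$$

The hypothesis on the averages holds whenever the two regrets sum to at most $d^CT^{1-c}$.

Theorem 1 also tolerates a weaker notion of memory. If Definition 1 only guarantees $x^t[i]\le\Gamma x^t[j]$ for an integer $\Gamma$, the same proof works with $\Gamma N$ decoys.

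## 4 Uniform Rates with Dynamic Step Sizes

We now show that Corollary 1 is tight up to the powers involved. Let $n=d_1+d_2$, choose a real number $m\ge0$, and set
$$q=\min\Big\{\frac12,\frac{m+1}{60\sqrt n}\Big\},\qquad b=m+1-q,\qquad t_0=100(m+1).$$
Define weights and step sizes by
$$w_1=1,\quad w_{t+1}=\Big(1+\frac m{t+t_0}\Big)w_t,\qquad \eta_1=\frac b{600(1+t_0+m)},\quad \eta_{t+1}=\frac{t+t_0}{t+t_0+b}\,\eta_t.\tag{3}$$

**Theorem 2.** *Suppose both players run (1) with the log barrier $R(x)=-\sum_i\log x[i]$ and the schedule (3). This algorithm is $(1,1)$-regular and has memory $\frac1{8(m+1)}$, or memory $1$ when $m=0$. In every game and every round,*
$$\mathrm{Gap}(x^T,y^T)\le1200\,n\Big(\frac{102(m+1)}T\Big)^q.$$

For $m=0$, this is ordinary OFTRL with decreasing step sizes, and its rate is $O(n\,T^{-1/(60\sqrt n)})$. For $m=30\sqrt n-1$, the memory is $1/(240\sqrt n)$ and the rate is $O(n^{5/4}/\sqrt T)$.

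Decreasing step sizes also give OMWU itself a game-independent rate.

**Theorem 3.** *Suppose both players run OMWU with $\eta_t=\big(\sum_{s=1}^t1/\log(s+2)\big)^{-1}$. Then in every game and for all $T\ge2$,*
$$\mathrm{Gap}(x^T,y^T)=O\Big(\sqrt{\log(d_1d_2)/\log T}\Big).$$

Both proofs are in Appendix C.

## 5 Conclusion and Discussions

Among regular algorithms, a last-iterate rate of $\mathrm{poly}(d)/T^{\Omega(1)}$ requires forgetting, whatever the update rule. In any fixed dimension, on the other hand, an algorithm that never discounts the past can still converge at a polynomial rate. Two questions remain.

**The Exact Threshold.** For constant $c$, the largest admissible memory lies between $\Omega(d^{-1/2})$ and $O(d^{-1/3}\log d)$. For constant memory, the best exponent lies between $\Omega(d^{-1/2})$ and $O(d^{-1/6}\sqrt{\log d})$. We have not closed these gaps. Our game uses each wall once, and a construction that reuses walls might do better.

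**Asymmetric Algorithms.** Our definitions treat the actions symmetrically. They need not hold for non-uniform priors or coordinate-wise step sizes. A version for these methods, and for dilated regularizers in extensive-form games, would be of interest.

## A Missing Proofs in Section 2

### A.1 Proof of Proposition 1

Swap coordinates $i$ and $j$ of $x^t$. The regularizer is unchanged, so the objective in (1) increases by $(x^t[i]-x^t[j])(S^t[j]-S^t[i])$. By strong convexity, this increase is at least $(x^t[i]-x^t[j])^2/\eta_t$. Hence
$$x^t[i]-x^t[j]\le\eta_t\max\{0,\,S^t[j]-S^t[i]\}.\tag{4}$$
The score $S^t$ is a nonnegative combination of past losses with total weight at most $\sum_{s\le t}w_s$. So (4) proves item 1.

For items 2 and 3, assume the hypothesis of Definition 1. By (4), it suffices to show $S^t[i]\ge S^t[j]$. This is immediate for $t\le\tau+1$. For larger $t$,
$$S^t[i]-S^t[j]\ge\sigma\Big(\sum_{s\le\tau}w_s-\sum_{\tau<s\le t}w_s\Big).$$
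If the weights are non-increasing and $t\le2\tau$, the right side is nonnegative. This proves item 2.

In item 3, we have $w_{s'}\le w_s\,e^{m(s'-s)/s}$ for $s'\ge s$. With $\alpha=\frac1{8(m+1)}$, the second sum is therefore at most $\alpha\tau e^{1/8}w_\tau$. The interval $[\tau-\frac\tau{2(m+1)},\tau]$ contains at least $\frac\tau{2(m+1)}$ integers $s$. Each has $s\ge\tau/2$ and thus $w_s\ge w_\tau/e$. So the first sum is at least $\frac{\tau w_\tau}{2e(m+1)}$. Item 3 follows from $\frac1{2e}\ge\frac{e^{1/8}}8$.

OGDA sets $\hat x^t=\mathrm{Proj}(\hat x^{t-1}-\eta\ell^{t-1})$ and $x^t=\mathrm{Proj}(\hat x^t-\eta\ell^{t-1})$. Projection onto the simplex subtracts a common threshold and clips at zero. It therefore never increases the positive part of a difference of two coordinates. The iterate $x^t$ results from at most $t$ gradient steps. Each increases the positive part of $x[i]-x[j]$ by at most $\eta$ times the maximum in Definition 2. ∎

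## B Missing Proofs in Section 3

### B.1 Proof of Proposition 2

From the definition of $B$,
$$(B^\top x)[i]=-\delta\,\mathbf 1\{i=0\}+h\sum_{j=1}^k\omega_j+\omega_{i+1}-\omega_i+\frac h4\Big(1-\frac ik\Big)M.$$
Subtracting consecutive entries gives (2).

For $x^*$, we have $M=0$ and $\sum_j\omega_j=\delta k/2\le1$. Also, $-\delta\,\mathbf 1\{i=0\}+\omega_{i+1}-\omega_i=-\frac\delta{k+1}$ for every $i$. So every entry of $B^\top x^*$ equals $\frac{h\delta k}2-\frac\delta{k+1}=v$.

The entries of $y^*$ sum to $\frac12+\frac{hk(k+1)}2=1$, and $\varphi_j(y^*)=0$ for every $j$. Hence $\min_i(By^*)[i]=-\delta y^*[0]=v$. So $v$ is the value and $y^*$ is optimal. ∎

### B.2 Proof of Lemma 1

Let $\mu=\min_i(By)[i]$. Since $x^\top By^*\ge v$, we have $4\,\mathrm{Gap}(x,y)\ge v-\mu$. Item 1 follows from $\mu\le\varphi_j(y)$ and $v\ge-\delta$.

For item 2, Proposition 2 gives $v-\mu=\sum_ix^*[i]\big((By)[i]-\mu\big)$, a sum of nonnegative terms. Wall $k$ has probability $\frac\delta{k+1}$ under $x^*$. Its loss exceeds that of the base row by $\varphi_k(y)\ge h$. So its term alone is at least $\frac{\delta h}{k+1}$. ∎

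### B.3 Proof of Theorem 1

Assume that (a) fails, so that
$$\mathrm{Gap}(x^s,y^s)\le h/32\qquad\text{for }\tau<s\le T.\tag{5}$$
Let $\tau_1=\tau$ and $\tau_{j+1}=\lfloor(1+\alpha)\tau_j\rfloor$. Since $\alpha\tau_j\ge2$, we have $\tau_{j+1}\ge(1+\alpha/2)\tau_j\ge e^{\alpha/3}\tau_j$. Hence $\tau_k\ge T$.

Write $\omega_j^t$ and $M^t$ for the wall and decoy probabilities under $x^t$. We prove the following for all $t\le T$ and $1\le j\le k$:

- **(I)** If $t\le\tau_j$, then $y^t[j]-y^t[j-1]\le\frac h8\mathbf 1\{j=1\}$.
- **(II)** If $t\le\tau_{j+1}$, then $\omega_j^t\le M^t/N$.

We use strong induction on $t$. Both arguments below refer only to rounds $s<t$, so they also cover $t=1$.

**Proof of (II).** Let $t\le\tau_{j+1}$. In round $s$, the loss of wall $j$ minus the loss of any decoy is
$$D^s=\tfrac14\big(\varphi_j(y^s)-\psi(y^s)\big).$$
If $s<t$ and $s\le\tau_j$, then (I) gives $\varphi_j(y^s)\ge7h/8$. Thus $D^s\ge\frac14\big(\frac{7h}8-\frac h4\big)\ge\frac h8$.

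If $\tau_j<s<t$, then (5) and Lemma 1 give $\varphi_j(y^s)\ge-\frac h8-\delta\ge-\frac h4$. Thus $D^s\ge-\frac h8$.

Since $t\le(1+\alpha)\tau_j$, Definition 1 applies with $\sigma=h/8$ and with $\tau_j$ in place of $\tau$. It shows that wall $j$ has no more probability than any of the $N$ decoys. Summing over the decoys gives (II).

**Proof of (I).** Let $t\le\tau_j$ and $s<t$. Then $s\le\tau_j\le\tau_{j+2}$, so (II) gives $\omega_{j-1}^s\le M^s/N$ and $\omega_{j+1}^s\le M^s/N$. For $\omega_0$ and $\omega_{k+1}$ these bounds are trivial. Since $2/N=h/(4k)$, identity (2) yields
$$(B^\top x^s)[j]-(B^\top x^s)[j-1]\le\delta\,\mathbf 1\{j=1\}.$$
The left side is four times the loss of column $j-1$ minus the loss of column $j$. Regularity now gives
$$y^t[j]-y^t[j-1]\le Kt^p\delta\,\mathbf 1\{j=1\}.$$
For $j=1$ we have $t\le\tau$, so the right side is at most $h/8$. This proves (I).

**Conclusion.** Since $k\ge2$ and $T\le\tau_k$, statement (I) gives $y^t[k]\le y^t[k-1]$ for all $t\le T$. The inequality passes to convex combinations. By Lemma 1, each of them has gap at least
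$$\frac{\delta h}{4(k+1)}=\frac1{32K\tau^pk^2(k+1)^3},$$
which implies (b). ∎

### B.4 Proof of Corollary 1

We may assume $d\ge243$ and $\alpha\ge2/d$, since otherwise the claim holds for a large enough $C'$. Apply Theorem 1 with $K=d^C$ and
$$k=\lfloor(d/9)^{1/3}\rfloor-1,\qquad\tau=\big\lceil(32d^{C+2})^{1/c}\big\rceil,\qquad T=\big\lfloor\tau e^{\alpha(k-1)/3}\big\rfloor.$$
Here $k\ge2$ and $\tau\ge d\ge2/\alpha$, and the game has at most $d$ actions per player.

After round $\tau$, the assumed rate bounds the gap by $d^C\tau^{-c}\le\frac1{32d^2}\le\frac h{32}$. So (a) fails, and (b) applied to the last iterate gives
$$d^CT^{-c}\ge\frac1{32\,d^{C+5}\tau^p}.$$
Since $T\ge e^{\alpha(k-1)/3}$, taking logarithms yields
$$\frac{c\alpha(k-1)}3\le\log(32d^{2C+5})+p\log\tau=O\Big(\frac{\log d}c\Big),$$
where the implied constant depends only on $C$ and $p$. Finally, $k-1=\Omega(d^{1/3})$. ∎

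### B.5 Proof of Corollary 2

Take $k=1+\lceil3\alpha^{-1}\log T\rceil$ and $\tau=\lceil T^{c/(2p)}\rceil$. Take $K=d^C$, where $d=1+k+N=O(\log^3T)$. For large $T$, the hypotheses of Theorem 1 hold.

Alternative (b) would give the average iterate a gap of at least $T^{-c/2}/\mathrm{polylog}(T)$. This exceeds $d^CT^{-c}$ for large $T$. So (a) holds. ∎

## C Missing Proofs in Section 4

Write $z=(x,y)\in\mathbb R^n$ and
$$J=\begin{pmatrix}0&A\\-A^\top&0\end{pmatrix},\qquad \ell^t=Jz^t,\qquad \ell^0=0.$$
Since $J$ is skew-symmetric, $\langle z,Jz\rangle=0$ and $\mathrm{Gap}(z)=\max_{z'}\langle Jz,z-z'\rangle$.

### C.1 Proof of Theorem 2

**Parameters.** Define
$$r_t=t+t_0+b,\qquad\beta_t=1-\frac{\eta_{t+1}}{\eta_t},\qquad\varepsilon_t=\frac{\eta_{t+1}^{-1}-\eta_t^{-1}}{w_{t+1}},\qquad a_t=\eta_{t+1}w_{t+1}=\frac{\beta_t}{\varepsilon_t}.$$
From (3), we get $\beta_t=b/r_t$ and $\varepsilon_t=b/\big((t+t_0+m)\eta_tw_t\big)$. Therefore $\varepsilon_1=600$ and $\varepsilon_t/\varepsilon_{t+1}=1+\kappa_t$, where $\kappa_t=q/r_t$.

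The ratio of consecutive terms of the sequence $\beta_t/\varepsilon_t^2$ is
$$\frac{(r_t+q)^2}{r_t(r_t+1)}\le1+\frac1{4r_t(r_t+1)}.$$
The product of these ratios is at most $2$, so $\beta_t/\varepsilon_t^2\le1/100$ for all $t$. Using also $b\ge(m+1)/2$, we obtain
$$\beta_t\le\frac1{100},\quad\beta_t\le2\beta_{t+1},\quad a_t^2\le\frac{\beta_t}{100},\quad a_t\le\frac{\min\{1,\varepsilon_t\}}{100},\quad\kappa_t\le\frac{\beta_t}{30\sqrt n}.\tag{6}$$
In particular, $\eta_t\sum_{s\le t}w_s\le t\eta_tw_t\le t$. The claims about regularity and memory now follow from Proposition 1.

**Local norms.** Let $\mathcal N$ be the space of vectors that are constant on each player's block. Write $f\equiv f'$ if $f-f'\in\mathcal N$.

For an interior point $z$, let $D_z=\mathrm{diag}(z)$, and let $\Pi_z$ be the orthogonal projection onto $(D_z\mathcal N)^\perp$. With $\|\cdot\|$ the Euclidean norm, put
$$|f|_z=\min_{\nu\in\mathcal N}\|D_z(f-\nu)\|=\|\Pi_zD_zf\|.$$
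The operator norm of $D_zJD_z$ is at most the Frobenius norm of $\mathrm{diag}(x)A\,\mathrm{diag}(y)$, which is at most $\|x\|\|y\|\le1$.

Let $\theta^t=-1/z^t$, taken coordinatewise. The optimality condition of (1) is $\theta^t\equiv-\eta_tS^t$. Since $S^{t+1}-S^t=w_{t+1}\ell^t+w_t(\ell^t-\ell^{t-1})$, we have
$$\theta^{t+1}-\theta^t\equiv-\beta_tu^t-e^t,\qquad u^t=\frac{\ell^t}{\varepsilon_t}+\theta^t,\qquad e^t=\eta_{t+1}w_t(\ell^t-\ell^{t-1}).\tag{7}$$
Note that $\eta_{t+1}w_t\le a_t$.

**The invariant.** Set $\lambda=1/20$. We show by induction that
$$|u^t|_{z^t}\le\lambda,\qquad|e^t|_{z^t}\le\frac{\lambda\beta_t}{20}\min\{1,\varepsilon_t\}.\tag{8}$$
For $t=1$, the strategies are uniform, so $\theta^1\in\mathcal N$. Also $|\ell^1|_{z^1}\le\sqrt2$. Both bounds follow from $\sqrt2/600\le1/400$.

Assume (8) at time $t$. Drop the index $t$, and use primes for time $t+1$. Write $D=D_z$ and $\Pi=\Pi_z$. Let $g=\Pi Du$, so $\|g\|\le\lambda$. Let $\rho=(z'-z)/z$, again coordinatewise.

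*Step 1: the size of the move.* We have $\Pi\rho=\rho$ and $D(\theta'-\theta)=\rho/(1+\rho)$. So (7) gives
$$\Pi\frac\rho{1+\rho}=-\beta g-\Pi De.$$
Taking the inner product with $\rho$ gives $\frac{\|\rho\|}{1+\|\rho\|}\le1.05\beta\lambda$. Hence $\|\rho\|\le1.1\beta\lambda$.

Since $\rho=\frac\rho{1+\rho}+\frac{\rho^2}{1+\rho}$, we can write
$$\rho=-\beta g+\xi,\qquad\xi=-\Pi De+\Pi\frac{\rho^2}{1+\rho}.$$
The last term has norm at most $\|\rho\|^2/(1-\|\rho\|)\le1.3\beta^2\lambda^2$. By (6) and (8),
$$\frac{\|\xi\|}\varepsilon\le0.05\beta\lambda+1.3a\beta\lambda^2\le0.06\beta\lambda.$$

*Step 2: contraction for fixed $\varepsilon$.* Let $\tilde u=\ell'/\varepsilon+\theta'$. By (7), $\tilde u\equiv(1-\beta)u+JD\rho/\varepsilon-e$. With $Q=\Pi DJD\Pi$, this gives
$$\Pi D\tilde u=(1-\beta)g-aQg+Q\xi/\varepsilon-\Pi De.$$
The matrix $Q$ is skew-symmetric and has operator norm at most $1$. In particular $g\perp Qg$, so
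$$\|(1-\beta)g-aQg\|\le\lambda\sqrt{(1-\beta)^2+a^2}\le\lambda(1-0.99\beta).$$
Adding the other two terms gives $|\tilde u|_z\le\lambda(1-0.88\beta)$. Since $z'\le(1+\|\rho\|)z$ coordinatewise,
$$|\tilde u|_{z'}\le(1+0.055\beta)\,|\tilde u|_z\le\lambda(1-0.8\beta).$$

*Step 3: lowering $\varepsilon$.* We have $u'=(1+\kappa)\tilde u-\kappa\theta'$ and $|\theta'|_{z'}\le\sqrt n$. By (6),
$$|u'|_{z'}\le\lambda-0.8\beta\lambda+\kappa(\lambda+\sqrt n)\le\lambda-0.04\beta+0.035\beta\le\lambda.$$

*Step 4: the prediction term.* Since $\ell'-\ell=JD_{z'}\frac\rho{1+\rho}$,
$$|\ell'-\ell|_{z'}\le\Big\|\frac\rho{1+\rho}\Big\|\le1.2\beta\lambda\le2.4\beta'\lambda.$$
Multiplying by $a'\le\min\{1,\varepsilon'\}/100$ gives the second bound in (8) at time $t+1$. This completes the induction.

**The duality gap.** By (8), there is $\nu\in\mathcal N$ such that, for every $i$,
$$\big|z^T[i](\ell^T[i]-\nu[i])/\varepsilon_T-1\big|\le1.$$
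Hence $0\le z^T[i](\ell^T[i]-\nu[i])\le2\varepsilon_T$ for every $i$, and
$$\mathrm{Gap}(z^T)=\max_{z'}\langle\ell^T-\nu,z^T-z'\rangle\le\langle\ell^T-\nu,z^T\rangle\le2n\varepsilon_T.$$
Finally, $\varepsilon_{t+1}/\varepsilon_t=1-q/(t+t_1)$ with $t_1=101(m+1)$. Therefore
$$\varepsilon_T\le600\Big(\frac{1+t_1}{T+t_1}\Big)^q\le600\Big(\frac{102(m+1)}T\Big)^q.\qquad∎$$

### C.2 Proof of Theorem 3

Let $\Lambda=\log(d_1d_2)$, and let $H(z)\in[0,\Lambda]$ be the sum of the entropies of $x$ and $y$. Put
$$\gamma_t=\frac1{\log(t+2)},\qquad P_t=\frac1{\eta_t}=\sum_{s\le t}\gamma_s,\qquad L^t=\sum_{s\le t}\ell^s,\qquad\Phi_t(L)=\max_z\{P_tH(z)-\langle z,L\rangle\},$$
with $P_0=0$ and $L^0=0$.

The iterate $z^t$ attains $\Phi_t(L^{t-1}+\ell^{t-1})$. The function $\Phi_t$ is a sum of two scaled log-sum-exp functions, and the entries of $\ell^t-\ell^{t-1}$ lie in $[-1,1]$. Hoeffding's lemma and $\langle z^t,\ell^t\rangle=0$ give
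$$\begin{aligned}\Phi_t(L^t)&\le\Phi_t(L^{t-1}+\ell^{t-1})-\langle z^t,\ell^t-\ell^{t-1}\rangle+\eta_t\\&=P_tH(z^t)-\langle z^t,L^{t-1}\rangle+\eta_t\\&\le\Phi_{t-1}(L^{t-1})+\gamma_tH(z^t)+\eta_t.\end{aligned}$$

We have $\eta_t\le\log(t+2)/t$, so $\sum_{t\le T}\eta_t=O(\log^2T)$. Also $P_T-T\gamma_T=O(T/\log^2T)$. To see this, note that the terms $\gamma_t-\gamma_T$ with $t\le\sqrt T$ contribute $O(\sqrt T)$, while each remaining term is $O\big(\log(T/t)/\log^2T\big)$.

Let $\bar z$ be the average of $z^1,\dots,z^T$. Summing over $t$ and using the concavity of $H$,
$$\Phi_T(L^T)\le T\gamma_TH(\bar z)+\Lambda(P_T-T\gamma_T)+O(\log^2T)\le P_TH(\bar z)+O\Big(\frac{\Lambda T}{\log^2T}\Big).$$
In particular, $\mathrm{Gap}(\bar z)\le\Phi_T(L^T)/T=O(\Lambda/\log T)$.

Let $\hat z$ attain $\Phi_T(L^T)$. Since $\langle\bar z,L^T\rangle=T\langle\bar z,J\bar z\rangle=0$,
$$\mathrm{KL}(\bar z,\hat z)=\eta_T\big(\Phi_T(L^T)-P_TH(\bar z)\big)=O(\Lambda/\log T).$$
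Pinsker's inequality gives $\|\bar z-\hat z\|_1=O(\sqrt{\Lambda/\log T})$.

The scores that define $z^T$ and $\hat z$ differ by at most $1$ in each coordinate, so $\|z^T-\hat z\|_1=O(\eta_T)$. The gap is $1$-Lipschitz in $\ell_1$ and never exceeds $1$. Combining these bounds gives $\mathrm{Gap}(z^T)=O(\sqrt{\Lambda/\log T})$. ∎
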